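\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{SHARP BOUNDS ON THE GRAVITOMAGNETIC EFFECTS OF ROTATING CYLINDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which gravitomagnetic effects of the Lewis spacetime can be produced by a regular source whose principal pressures lie between zero and the energy density. No equation of state or rotation law is assumed. For mass parameter $0<\sigma<1/4$ we find the exact range, end points apart, of the clock effect $\Delta\tau$ measured by the observer whose gyroscope does not precess. In particular, on a circle of circumference $C$ one has $|\Delta\tau|\le 8C\sigma^{3/2}\sqrt{(1-\sigma)/(1-4\sigma)}$, and this is optimal for every $\sigma$. We also prove that such an observer exists at every radius, inside and outside the matter, if the quasilocal energy per unit length is at most $1/9$, and that $1/9$ cannot be increased. The bounds are compared with the values for the van Stockum cylinder.
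\end{abstract}

\section{Introduction}

Herrera and Santos \cite{HS} calculated the precession of a gyroscope carried along a circle in the Weyl class of the Lewis vacuum \cite{Lewis}, and found the angular velocities for which it disappears. They thereby extended the study of the gravitomagnetic clock effect that Bonnor and Steadman \cite{BS} had made for the dust cylinder of van Stockum \cite{vS} (see also \cite{MS}). They left open the meaning of the parameter $b$ of the metric. Costa, Nat\'ario and Santos \cite{CNS} have since related it to the Komar angular momentum per unit length, and have shown that it is detected by the Sagnac and clock effects. In these works the parameters of the vacuum are either free or fixed by one particular source. Other particular sources are known, among them thin dust shells \cite{shell}, anisotropic fluids and differentially rotating dust \cite{fluids}. Closest to our subject, da Silva, Herrera, Santos and Wang \cite{SHSW} imposed the energy conditions on a family of thin shells with flat interior.

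To our knowledge two questions have remained unanswered for a general source. How large can the gravitomagnetic effects be? And when is there an orbit on which a gyroscope does not precess? We answer both for sources with $0\le p_i\le\rho$, allowing anisotropy, differential rotation and vacuum gaps. The first answer is inequality (\ref{main}), which is necessary for such a source to exist and, when strict, sufficient. The second is a sharp threshold for the energy per unit length. The results resemble the sharp Buchdahl inequality for static spheres \cite{Buchdahl}, from which we take the idea of looking for the extremal bodies among thin layers. Geometrized units are used.

\section{Gyroscopes and clocks on circular orbits}

We write the metric of a stationary cylinder rotating about its axis as
\begin{equation}\label{metric}
ds^2=-N^2dt^2+X^2\left[dx^2+(d\phi-\varpi\,dt)^2\right]+Z^2dz^2 ,
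\end{equation}
where $N,X,Z>0$ and $\varpi$ depend on $x$ only, $\phi$ has period $2\pi$, and the axis lies at $x=-\infty$. Circles have circumference $C=2\pi X$. With a dot for $d/dx$, put
\begin{equation}\label{vars}
D=\frac{\dot X}{X}+\frac{\dot Z}{Z},\quad
w=\frac{\dot N}{N}+\frac{\dot Z}{Z},\quad
h=\frac{\dot N}{N}+\frac{\dot X}{X},\quad
s=-\frac{X\dot\varpi}{2N}.
\end{equation}
We shall also use the combinations
\begin{gather}
\zeta=-\dot Z/Z,\qquad m=1-D,\qquad \Pi=h-1,\qquad q_\pm=D-w\pm2s,\nonumber\\
\nu=h-D=w+2\zeta=m+\Pi. \label{comb}
\end{gather}
None of these changes under a rigid rotation of the coordinates, or under a constant rescaling of $t$, of $z$ or of the metric.

In the locally non rotating frame $e_0=(\partial_t+\varpi\partial_\phi)/N$, $e_1=\partial_\phi/X$, the extrinsic curvature of $x=$ constant has components
\[
XK_{00}=-(w+\zeta),\qquad XK_{01}=s,\qquad XK_{11}=D+\zeta .
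\]
Let an observer move on a circle with four-velocity $u=e_0\cosh\alpha+e_1\sinh\alpha$, and put $e=e_0\sinh\alpha+e_1\cosh\alpha$. The radial direction turns relative to the observer's gyroscope at the rate $\Omega=K(u,e)$, and the radial acceleration is ${\cal A}=-K(u,u)$. Hence
\begin{equation}\label{prec}
X\Omega=\tfrac14\left(q_+e^{2\alpha}-q_-e^{-2\alpha}\right),\qquad
X{\cal A}=\tfrac12h-\tfrac14\left(q_+e^{2\alpha}+q_-e^{-2\alpha}\right).
\end{equation}
This kinematics is standard \cite{Page}. If $q_+q_-<0$, every gyroscope precesses. If $q_\pm>0$ and $h>0$, define $n>0$ and $\eta$ by
\begin{equation}\label{neta}
q_\pm=hn\,e^{\pm2\eta}.
\end{equation}
Then exactly one observer, whom we call $O$, has $\Omega=0$, namely the one with $\alpha=-\eta$. For $n<1$ there are two circular geodesics, with velocities $\pm W$ relative to $O$, where $W^2=(1-n)/(1+n)$.

Let $O$ release a particle on each of them. The surface $x,z=$ constant is flat, with points identified by the translation $Ce_1=C(u\sinh\eta+e\cosh\eta)$. The particles therefore return after the proper times $\tau_\pm=C(W^{-1}\cosh\eta\mp\sinh\eta)$ of $O$, and the clock effect is
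\begin{equation}\label{clock}
\Delta\tau=\tau_--\tau_+=2C\sinh\eta .
\end{equation}

The Weyl class of the Lewis metric, with the parameters of \cite{HS} and $a>0$, is
\begin{multline}\label{lewis}
ds^2=-ar^{1-n}(dt+b\,d\phi)^2+\frac{r^{1+n}}{n^2a}\left[(n-bc)\,d\phi-c\,dt\right]^2\\
+r^{(n^2-1)/2}(dr^2+dz^2),
\end{multline}
and its mass parameter is $\sigma=(1-n)/4$. Write $l=g_{\phi\phi}$. Where $l>0$ we have $NX=r$. The first two terms of (\ref{lewis}) diagonalize $K$, with eigenvalues $h(1\mp n)/2X$. For $n>0$ this gives (\ref{neta}) with the same $n$, and
\begin{equation}\label{dict}
h=\sqrt l\;r^{-(3+n^2)/4},\qquad \tanh\eta=\frac{nab}{(n-bc)\,r^{n}} .
\end{equation}
Thus (\ref{prec}) reduces to the precession formula of \cite{HS}, $O$ has their angular velocity $\omega_N=c/(n-bc)$, and (\ref{clock}) is the clock effect in the canonical frame of \cite{CNS}. Any values of $n,h,X>0$ and $\eta$ are obtained at some radius of some metric (\ref{lewis}). In the Lewis class $n$ is imaginary, so $K$ has no eigenvector in the $(t,\phi)$ plane and $\Omega$ never vanishes.

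\section{Clock effect allowed by a regular source}

Let the matter have energy density $\rho$ and principal pressures $p_r,p_\phi,p_z$, and let it move in circles with velocity $V(x)$, $|V|<1$, relative to $e_0$. The frame components of the energy-momentum tensor, multiplied by $8\pi X^2$, are
\begin{gather*}
(\epsilon,\;j,\;P_\phi)=\frac{8\pi X^2}{1-V^2}\left(\rho+V^2p_\phi,\;V(\rho+p_\phi),\;p_\phi+V^2\rho\right),\\
P_r=8\pi X^2p_r,\qquad P_z=8\pi X^2p_z .
\end{gather*}
The Einstein equations for (\ref{metric}) take the form
\begin{align}
\dot m&=\epsilon+\zeta^2+s^2, & \dot s&=j-Ds,\label{E1}\\
\dot w&=P_r+P_\phi-w^2+2s^2, & \dot\nu&=\epsilon+P_z-w\nu+2s^2,\label{E2}\\
P_r&=Dw+s^2-\zeta^2. \label{E3}
\end{align}
Linear combinations of them, with (\ref{E3}), give
\begin{align}
\dot h&=P_z+s^2-(w+\zeta)^2=P_r+P_z-wh,\label{hdot}\\
\dot\zeta&=\tfrac12(\epsilon+P_z-P_r-P_\phi)-w\zeta,\label{zdot}\\
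\dot q_\pm&=-(w\pm2s)q_\pm-(\epsilon+P_\phi\mp2j).\label{qdot}
\end{align}

We call a source {\it admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(i)] Its metric is (\ref{metric}) for $x\le x_\Sigma$, is $C^1$ and piecewise smooth, and joins the vacuum at $x_\Sigma$ without a surface layer. In particular $P_r(x_\Sigma)=0$.
\item[(ii)] The axis is regular, so that $m,w,\nu,s=O(e^{2x})$ as $x\to-\infty$.
\item[(iii)] $0\le p_r,p_\phi,p_z\le\rho$, and $\rho$ is not identically zero.
\end{itemize}
For every real $v$,
\[
\epsilon-2vj+v^2P_\phi=8\pi X^2\left[\rho(1-v^2)+\frac{(\rho+p_\phi)(v-V)^2}{1-V^2}\right].
\]
The bracket also equals $[\rho(1-vV)^2+p_\phi(v-V)^2]/(1-V^2)$. Therefore
\begin{equation}\label{matter}
\epsilon-2vj+v^2P_\phi\ge\max\{0,\,(1-v^2)P_z\}.
\end{equation}

Three facts follow at once. Since $NZ$ is an integrating factor in (\ref{hdot}), $h>0$ throughout the source. In the same way (\ref{E2}) gives $\nu(x_\Sigma)>0$. Finally, by (\ref{qdot}) and (\ref{matter}), neither $q_+$ nor $q_-$ can become positive again once it has ceased to be so. Hence
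\begin{equation}\label{inward}
q_\pm>0\ \hbox{ at the surface}\quad\Longrightarrow\quad q_\pm>0\ \hbox{ throughout the source}.
\end{equation}
A monotonicity argument of this last kind was used to exclude closed timelike curves in \cite{Menotti}.

We now derive three inequalities for $s^2$. Consider the two symmetric matrices
\[
M_1=\begin{pmatrix}\nu&s\\ s&w\end{pmatrix},\qquad
M_2=\begin{pmatrix}m&s\\ s&w\end{pmatrix}.
\]
By (\ref{E1}) and (\ref{E2}) each satisfies an equation
\begin{equation}\label{matrix}
\dot M=S+BM+MB^T-\kappa\begin{pmatrix}0&s\\ s&0\end{pmatrix},
\end{equation}
with
\begin{align*}
S_1&=\begin{pmatrix}\epsilon+P_z&j\\ j&P_r+P_\phi\end{pmatrix},&
B_1&=\begin{pmatrix}-w/2&s\\ s&-w/2\end{pmatrix},&\kappa_1&=h,\\
S_2&=\begin{pmatrix}\epsilon+\zeta^2&j\\ j&P_r+P_\phi\end{pmatrix},&
B_2&=\begin{pmatrix}0&s/2\\ s&-w/2\end{pmatrix},&\kappa_2&=1.
\end{align*}
In both cases $S$ is positive semidefinite by (\ref{matter}), $\kappa>0$, and $\|B\|$ is integrable down to the axis.

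Let $\lambda$ be the least eigenvalue of $M$, with unit eigenvector $\xi$. It is locally Lipschitz, and $\dot\lambda=\xi^T\dot M\xi$ almost everywhere, because for fixed $\xi$ the function $\xi^TM\xi-\lambda$ has a minimum at the point considered. Moreover $s\xi_1\xi_2\le0$, since otherwise reversing the sign of $\xi_2$ would lower $\xi^TM\xi$. So (\ref{matrix}) gives $\dot\lambda\ge2\|B\|\lambda$ almost everywhere on the set $\lambda<0$. If $\lambda$ were negative somewhere, it would then stay below a negative constant all the way to the axis, contradicting (ii). Both matrices are therefore positive semidefinite:
\begin{equation}\label{two}
w\ge0,\qquad s^2\le\nu w,\qquad s^2\le mw .
\end{equation}

For the third inequality suppose that $q_\pm>0$ at the surface. By (\ref{inward}), $D>w$ throughout the source. For $|v|\le1$ put
\[
F_v=m-2vs+v^2w-(1-v^2)\Pi ,
\]
and let $F$ be the minimum of $F_v$ over $v$. From (\ref{E1}), (\ref{E2}) and (\ref{hdot}),
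\begin{align*}
\dot F_v={}&\left[\epsilon-2vj+v^2P_\phi-(1-v^2)P_z\right]+v^2P_r+\zeta^2+3v^2s^2\\
&+(1-v^2)(w+\zeta)^2+2vDs-v^2w^2\;\ge\;2vDs-v^2w^2 .
\end{align*}
Where $F<0$, the positivity of $M_2$ forces $\Pi>0$, and also $|v|<1$ for the minimizing $v$. Then $\partial F_v/\partial v=0$, that is $s=v(w+\Pi)$, and so $2vDs\ge v^2w^2$. Thus $\dot F\ge0$ almost everywhere on the set $F<0$. Since $F\to0$ at the axis, $F\ge0$. It follows that
\begin{equation}\label{third}
s^2\le(m-\Pi)(w+\Pi)\qquad\hbox{if }\ \Pi>0 .
\end{equation}
Indeed, if $m\ge w+\Pi$ this is a consequence of $s^2\le mw$. Otherwise $s^2\le mw<(w+\Pi)^2$, and we may put $v=s/(w+\Pi)$ in $F_v\ge0$.

At the surface (\ref{E3}) reads $s^2=\zeta^2-Dw$. This gives the identities
\begin{gather}
Dq_\pm=(D\pm s)^2-\zeta^2,\qquad q_+q_-=h^2-4h\zeta,\label{id1}\\
\nu w-s^2=hw-\zeta^2,\qquad mw-s^2=w-\zeta^2,\label{id2}\\
(m-\Pi)(w+\Pi)-s^2=w-\zeta^2+2\Pi(\zeta-\Pi).\label{id3}
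\end{gather}
From (\ref{neta}), (\ref{clock}), (\ref{id1}) and $D-w=h-2\zeta-2w$ we obtain
\begin{equation}\label{zw}
\frac\zeta h=\beta\equiv\frac{1-n^2}{4},\qquad
\frac wh=\frac14\left[(1-n)^2-n\left(\frac{\Delta\tau}{C}\right)^2\right].
\end{equation}
By (\ref{id2}) and (\ref{id3}), the inequalities (\ref{two}) and (\ref{third}) together say that $w/h\ge U$, where
\begin{equation}\label{U}
U=\beta^2\max\{1,h\}+2(h-1)\max\{0,\,1-\beta-1/h\}.
\end{equation}
We have proved the following.

\medskip
{\it Let the metric (\ref{lewis}), with $a>0$, $0<n<1$ and $l(R)>0$, be the exterior $r\ge R$ of an admissible source. Then at $r=R$, with $h$ given by (\ref{dict}),}
\begin{equation}\label{main}
\left(\frac{\Delta\tau}{C}\right)^2\le\frac{(1-n)^2-4U}{n}.
\end{equation}

Since $U\ge\beta^2$, there is a bound which involves the mass parameter alone,
\begin{equation}\label{universal}
\frac{|\Delta\tau|}{C}\le\sqrt{\frac{(1-n)^3(3+n)}{4n}}=8\,\sigma^{3/2}\sqrt{\frac{1-\sigma}{1-4\sigma}}.
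\end{equation}
It holds at all $r\ge R$, because $|\eta|$ does not increase outwards. By (\ref{dict}) it is equivalent to a restriction on $b$,
\begin{equation}\label{bbound}
\left[\frac{nab}{(n-bc)R^n}\right]^2\le\frac{(1-n)^3(3+n)}{(1+n)^3(3-n)}.
\end{equation}
These two bounds come from $M_1$ only. They therefore hold whenever $\rho$ and the pressures are non-negative, with no upper limit on the latter.

\section{Clock effect produced by cylindrical layers}

We show next that (\ref{main}) cannot be improved. Take two sets of values of $(m,w,h,s)$, each giving $P_r=0$ in (\ref{E3}), and suppose that their differences satisfy
\begin{gather}
0<\delta w<\delta m,\qquad \delta h>0,\qquad (\delta s)^2<\delta m\,\delta w,\nonumber\\
(\delta s)^2<(\delta m-\delta h)(\delta w+\delta h).\label{layer}
\end{gather}
Then the two sets can be joined by a layer of matter obeying (iii).

To see this, interpolate linearly between them in the variable $\theta=k(x-x_0)\in[0,1]$. Obtain $N,X,Z,\varpi$ by integrating (\ref{vars}), and define the matter by (\ref{E1})--(\ref{E3}). As $k\to\infty$ we have, uniformly in $\theta$,
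\[
(\epsilon,j,P_\phi,P_z)=k\,(\delta m,\delta s,\delta w,\delta h)+O(1).
\]
The radial pressure is a quadratic polynomial in $\theta$ that vanishes at both ends, so
\[
P_r=\theta(1-\theta)\left[\delta m\,\delta w-(\delta s)^2+(\delta\zeta)^2\right].
\]
It is non-negative and independent of $k$. For large $k$, (\ref{layer}) gives $2|j|<\epsilon+P_\phi$, so the matter has a rest frame, in which $\rho+p_\phi>0$. Up to positive factors,
\begin{gather*}
\rho-p_\phi\propto\epsilon-P_\phi,\qquad \rho p_\phi\propto\epsilon P_\phi-j^2,\\
(\rho-p_z)(p_\phi+p_z)\propto(\epsilon-P_z)(P_\phi+P_z)-j^2 .
\end{gather*}
All three are positive by (\ref{layer}), and so is $p_z$. Since $8\pi X^2\rho$ grows like $k$, also $p_r\le\rho$. Thus (iii) holds for a large finite $k$, and the layer has finite thickness and bounded density.

Now take a Lewis exterior with $0<n<1$ for which (\ref{main}) is strict, so that $w>hU$ at $r=R$. There are two cases.

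If $h>1$, start from a flat core, where $m=w=s=0$ and $h=1$. The differences are $(\delta m,\delta w,\delta h,\delta s)=(m,w,\Pi,s)$. The two conditions on $\delta s$ follow from (\ref{id2}), (\ref{id3}) and $w>hU$. The second of them implies $m>\Pi=\nu-m$. By (\ref{zw}), $0<w<\zeta$, so $2m>\nu>3w$. Hence (\ref{layer}) holds and one layer suffices.

If $h\le1$, then $w>h\beta^2$, so $s^2<\nu w$ by (\ref{id2}). Also $0<w<\nu$. Choose $h_0$ slightly below $h$, and consider the starting values
\begin{equation}\label{cone}
(m,w,h,s)=(1-h_0,\,0,\,h_0,\,0).
\end{equation}
The differences are $(\nu-\delta h,\,w,\,\delta h,\,s)$, and they satisfy (\ref{layer}) when $\delta h=h-h_0$ is small. As (\ref{layer}) is an open condition, it is enough to approximate (\ref{cone}) outside an admissible inner body. By the first case there is a static body with any parameter $0<n_0<1$ and with $h$ slightly above $1$ at its surface. In the vacuum around it $h\propto r^{-(1-n_0)^2/4}$, which decreases through $h_0$. At that radius $\zeta$ and $w$ tend to zero as $n_0\to1$, by (\ref{zw}). We place the outer layer there.

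In both cases, a rescaling of the metric, a rescaling of $t$ and $z$, and a rigid rotation give $X,N,Z,\varpi$ their exterior values at the surface. Their first derivatives then match as well. This proves the converse of the previous result.

\medskip
{\it Every metric (\ref{lewis}) with $a>0$, $0<n<1$ and $l(R)>0$ for which (\ref{main}) is strict at $r=R$ is the exterior of an admissible source.}
\medskip

Taking $h\le1$, we see that (\ref{universal}) and (\ref{bbound}) are optimal for each $n$. For $h=1$ the limiting body has $p_z=p_\phi=0$ and is the thin dust shell of \cite{shell}. The shells of \cite{SHSW} lie on the single slice $h=1/(1-\beta)$.

\section{Precession of a gyroscope around a light cylinder}

So far the class of the exterior was assumed. We now deduce it from the energy of the source. The mean curvature of a cylinder $t,x=$ constant within its time slice is $D/X$, against $1/X$ for a Euclidean cylinder of equal circumference. The Brown--York energy \cite{BY} per unit proper length is therefore
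\begin{equation}
E=\tfrac14(1-D)=\tfrac14m ,
\end{equation}
which we evaluate at the surface. Thorne's C-energy \cite{Thorne} is $-\frac14\ln(1-4E)$.

Suppose that $E\le1/9$. Since $m$ is non-decreasing, $D\ge5/9$ throughout the source. Also $w\ge0$ by (\ref{two}). Let $Q=\frac12(\epsilon+P_z-P_r-P_\phi)$. Equations (\ref{E1}) and (\ref{zdot}) give, at the surface,
\[
|s|\le\int|j|\,dx,\qquad |\zeta|\le\int|Q|\,dx .
\]
By (iii), $|\rho+p_z-p_r-p_\phi|\le2\rho-p_\phi$. For $0\le v\le1/2$ this implies
\begin{multline*}
\frac{1-V^2}{8\pi X^2}\left[(1+v^2)\epsilon-|Q|-2v|j|\right]\\
\ge\rho\,(v-|V|)^2+p_\phi\left[(\tfrac12+v^2)V^2-2v|V|+\tfrac12\right]\ge0,
\end{multline*}
the last bracket having discriminant $2v^2-1<0$. We integrate and use $m=\int(\epsilon+\zeta^2+s^2)\,dx>0$, obtaining
\begin{equation}\label{linear}
|\zeta|+2v|s|<(1+v^2)\,m .
\end{equation}
The inequality is strict because either $\zeta=s=0$ at the surface or the integral of $\zeta^2+s^2$ is positive.

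For $v=1/2$ we find $|\zeta|+|s|<\frac54m\le\frac59\le D$. By (\ref{id1}), $q_\pm>0$ at the surface, and by (\ref{inward}) the same is true inside. Furthermore
\[
hn=\sqrt{q_+q_-}\le D-w=h-\nu-w<h
\]
at the surface. The vacuum solution with these data is thus (\ref{lewis}) with $0<n<1$. As $|\tanh\eta|$ does not increase with $r$, $l$ stays positive outside, so $t$ is a global time function. We conclude:

\medskip
{\it If an admissible source has $E\le1/9$, its exterior is of the Weyl class with $0<\sigma<1/4$, and there are no closed timelike curves. At each radius, inside or outside the source, there is exactly one circular orbit on which a gyroscope does not precess.}
\medskip

The energy also limits the size of the effects. Let $E<1/9$, and define $y>0$ by $y+y^2=4E$. Then at the surface
\begin{equation}\label{Ebound}
\left(\frac{\Delta\tau}{C}\right)^2\le2(1-2y)\sqrt{\frac{1+y}{1-3y}}-2,\qquad
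C\,|\Omega_0|\le4\pi y\sqrt E ,
\end{equation}
where $\Omega_0=s/X$ is the precession in the locally non rotating frame. For small $E$ the bound on $|\Delta\tau|/C$ is asymptotic to $16E^{3/2}$.

To prove (\ref{Ebound}), note that $\zeta>0$ by (\ref{zw}). Also $w\ge\zeta^2$ by (\ref{two}) and (\ref{id2}), so $s^2=\zeta^2-Dw\le m\zeta^2$. Thus $|s|\le\frac23\zeta$, and $\zeta+|s|<\frac54m$ gives $|s|<m/2$. We may then put $v=|s|/m$ in (\ref{linear}), which yields $\zeta\le(1-v^2)m$. Together with $s^2\le m\zeta^2$ this gives $v^2\le m(1-v^2)^2$. Equivalently $v\le v_*=y/\sqrt m$, where $v_*<1/2$. This is the bound on $\Omega_0$.

Next, by (\ref{id1}),
\[
e^{4|\eta|}=\frac{(D+|s|)^2-\zeta^2}{(D-|s|)^2-\zeta^2},
\]
which is non-decreasing in $\zeta$. Replacing $\zeta$ by $(1-v^2)m$, we obtain
\[
2|\eta|\le{\rm artanh}\,\frac{vm}{1-v^2m}+{\rm artanh}\,\frac{vm}{1-2m+v^2m}.
\]
Both terms increase with $v$ on $[0,1/2]$, because $v^2m\le1-2m$ there. So $|\eta|$ is at most its value for $v=v_*$, where
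\begin{gather}
\zeta=y,\qquad w=y^2,\qquad s^2=my^2,\qquad \Pi=y,\label{corner}\\
\tfrac12(q_++q_-)=(1+y)(1-2y),\qquad q_+q_-=(1+y)(1-3y).\label{cornerq}
\end{gather}
Since $(\Delta\tau/C)^2=2\cosh2\eta-2$, this proves (\ref{Ebound}).

The values (\ref{corner}) are approached by admissible sources for every $m=y+y^2$ in $(0,1)$. Keep $m$ fixed and take $\zeta$ slightly below $y$. Take $w$ slightly above $\zeta^2$, with $\zeta+w<m$, and set $s^2=\zeta^2-(1-m)w$. Then $0<\Pi<\zeta$ and $0<w<m$. By (\ref{id2}) and (\ref{id3}), conditions (\ref{layer}) hold for a single layer around a flat core. Now $E>1/9$ means $y>1/3$, and then $q_+q_-<0$ by (\ref{cornerq}). Therefore:

\medskip
{\it Both bounds (\ref{Ebound}) are optimal. For every $E$ with $1/9<E<1/4$ there is an admissible source whose exterior is of the Lewis class, so that every gyroscope on a circular orbit around it precesses.}
\medskip

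No such threshold exists for the proper mass per unit length, $\frac14\int\epsilon\,dx$. Take one of the Lewis class sources just found, and multiply its surface values of $D,w,\zeta,s$ by a small number $h_0$. This preserves $P_r=0$ and $q_+q_-<0$. Conditions (\ref{layer}) are homogeneous, so the new values can be reached from (\ref{cone}) by a layer with $\delta m<h_0$. The inner body of Section 4 has arbitrarily small $m$ at its own surface. Hence the total proper mass per unit length can be made arbitrarily small.

A threshold for $E$ does survive if tensions are allowed, that is, if only $|p_i|\le\rho$ is assumed. In that case $|P_r|\le\epsilon$ and $|\rho+p_z-p_r-p_\phi|\le3\rho-p_\phi$, so that
\[
\frac{1-V^2}{8\pi X^2}\left(2\epsilon-|Q|-|j|\right)\ge(\rho+p_\phi)\left(\tfrac32V^2-|V|+\tfrac12\right)\ge0 .
\]
As long as $|\zeta|+|s|<D$, (\ref{E3}) gives $w|\zeta|\ge-\epsilon-s^2$. The derivative of $3m-|\zeta|-|s|$ is then at least $\zeta^2+s^2$. If $E\le1/16$ we have $3m\le D$, so $|\zeta|+|s|<D$ persists up to the surface. There $q_\pm>0$ and $Dh=(D+\zeta)^2-s^2>0$, and the exterior is again of the Weyl class. We do not claim that $1/16$ is optimal.

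\section{The van Stockum spacetime}

The rigidly rotating dust cylinder \cite{vS} provides a check of the bounds on an exact solution. Its interior is
\[
ds^2=-(dt+\omega_0r^2d\phi)^2+r^2d\phi^2+e^{-\omega_0^2r^2}(dr^2+dz^2).
\]
At $r=R$, with $\omega_0R<1$, one finds
\[
\beta=\omega_0^2R^2,\qquad h=e^{\beta/2}\sqrt{1-\beta}<1,\qquad \frac wh=\frac{\beta^2}{1-\beta}.
\]
Thus $w/h>U=\beta^2$, as required. For $\beta<1/4$, (\ref{zw}) gives
\[
\left(\frac{\Delta\tau}{C}\right)^2=\frac{2(1-n)^3}{n(3+n^2)} .
\]
This is the fraction $8/[(3+n)(3+n^2)]$ of the largest possible value, a fraction which runs from $1/2$ in the weak field limit to $8/9$ as $n\to0$.

The non precessing orbit disappears at $\beta=1/4$, where
\[
E=\frac14\left(1-\frac{5\sqrt3}{24}\,e^{1/8}\right)\approx0.148 .
\]
For the thin dust shell, which has $h=1$ and $w=\beta^2$, it disappears at $E=9/64$. Both values exceed $1/9$. The body that loses the orbit first is given by (\ref{corner}) with $y=1/3$. It is a thin shell with $p_\phi=0$ and $p_z=\rho$, rotating at half the speed of light relative to the locally non rotating frame.

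\section{Conclusion}

In the range $0<\sigma<1/4$ the vacuum equations leave $b$ free, but a regular source with $0\le p_i\le\rho$ does not. Apart from the case of equality, (\ref{main}) decides exactly which Lewis exteriors in that range have such a source. It implies that the clock effect per unit circumference is at most of order $\sigma^{3/2}$ for small $\sigma$. The non precessing orbit found in \cite{HS} exists, and extends through the matter, whenever $E\le1/9$, and it can be lost as soon as $E$ exceeds that value.

The sources that approach our bounds are anisotropic. The bounds hold for perfect fluids with $0\le p\le\rho$, but we have not shown that they are optimal within that smaller class. We have also not determined which exteriors with $\sigma\ge1/4$, or of the Lewis class, have admissible sources, nor the best threshold when tensions are present.

\begin{thebibliography}{99}
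\bibitem{HS} L. Herrera and N. O. Santos, J. Math. Phys. {\bf 42}, 4956 (2001); gr-qc/0107040.
\bibitem{Lewis} T. Lewis, Proc. R. Soc. London A {\bf 136}, 176 (1932).
\bibitem{BS} W. B. Bonnor and B. R. Steadman, Class. Quantum Grav. {\bf 16}, 1853 (1999).
\bibitem{vS} W. J. van Stockum, Proc. R. Soc. Edinburgh {\bf 57}, 135 (1937).
\bibitem{MS} B. Mashhoon and N. O. Santos, {\it Rotating cylindrical systems and gravitomagnetism}, gr-qc/9807063.
\bibitem{CNS} L. F. O. Costa, J. Nat\'ario and N. O. Santos, Class. Quantum Grav. {\bf 38}, 055003 (2021); arXiv:1912.09407.
\bibitem{shell} E. Frehland, Commun. Math. Phys. {\bf 26}, 307 (1972); A. Papapetrou, A. Macedo and M. M. Som, Int. J. Theor. Phys. {\bf 17}, 975 (1978).
\bibitem{fluids} M.-N. C\'el\'erier, arXiv:2106.11771; R. Chan and N. O. Santos, arXiv:2407.11695.
\bibitem{SHSW} M. F. A. da Silva, L. Herrera, N. O. Santos and A. Z. Wang, {\it Rotating cylindrical shell source for Lewis spacetime}, gr-qc/0206019.
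\bibitem{Buchdahl} H. Andr\'easson, J. Differential Equations {\bf 245}, 2243 (2008); P. Karageorgis and J. G. Stalker, Class. Quantum Grav. {\bf 25}, 195021 (2008).
\bibitem{Page} D. N. Page, {\it Maximal acceleration is nonrotating}, gr-qc/9706029; O. Semer\'ak, Gen. Rel. Grav. {\bf 30}, 1203 (1998).
\bibitem{Menotti} P. Menotti and D. Seminara, hep-th/9305164.
\bibitem{BY} J. D. Brown and J. W. York, Phys. Rev. D {\bf 47}, 1407 (1993).
\bibitem{Thorne} K. S. Thorne, Phys. Rev. {\bf 138}, B251 (1965).
\end{thebibliography}
\end{document}
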